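\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}

\def\Q{\mathbb{Q}} \def\Z{\mathbb{Z}} \def\F{\mathbb{F}}
\def\cO{\mathcal{O}} \def\fp{\mathfrak{p}}
\def\la{\lambda} \def\si{\sigma}

\newtheorem{maintheorem}{Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Squares in Lucas sequences:\\ a proof without machine computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\{U_n(P,Q)\}$ be a non-degenerate Lucas sequence with coprime parameters.
Bremner and Tzanakis proved that each of $U_2,\ldots,U_7$ is a square for
infinitely many $(P,Q)$, whereas the squares with $8\le n\le 12$ are just
$U_8(1,-4)$, $U_8(4,-17)$ and $U_{12}(1,-1)$. Each of the five indices
$8,\ldots,12$ required a Chabauty computation on a machine. We prove the whole
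theorem, including the cases $n=9,12$, by arguments that can be checked by
hand and that need no generators of Mordell--Weil groups.
\end{abstract}
Keywords: Lucas sequence, squares, descent, formal logarithm

\section{Introduction}

Two non-zero integers $P,Q$ give rise to a Lucas sequence $U_n=U_n(P,Q)$ through
\[ U_0=0,\qquad U_1=1,\qquad U_n=PU_{n-1}-QU_{n-2}\quad(n\ge2). \]
Call $(P,Q)$ \emph{admissible} if $\gcd(P,Q)=1$ and $(P,Q)$ is not one of the
degenerate pairs $(\pm1,1)$, $(\pm2,1)$. For an admissible pair,
\begin{equation}\label{adm}
P^2/Q\notin\{0,1,2,3,4\},
\end{equation}
so the quotient of the roots of $t^2-Pt+Q$ is not a root of unity, and
$U_n\neq0$ for $n\geq1$.

Cohn~\cite{Co} found the squares among the Fibonacci numbers $U_n(1,-1)$.
Ribenboim and McDaniel~\cite{RM} treated odd $P,Q$ with $P^2>4Q$, and reduced
the case $n=12$ to a Diophantine system which they left unsolved. Some
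congruence obstructions are recorded by Balestrieri~\cite{Ba}. For $n\le12$
and arbitrary admissible pairs, the problem was settled by Bremner and
Tzanakis. In~\cite{BT1} they treat $n=9,12$ by finding Mordell--Weil bases
over number fields and then studying $p$-adic power series on $16$ and $44$
cosets respectively. In~\cite{BT2} they treat $n=8,10,11$ with Magma, using
eight elliptic curves over a quartic field, eight over $\Q(\sqrt5)$, and a
curve of genus 2. A longer account of $n=8$ is in~\cite{BT8}. We know of no
other proof.

Here the machine computations are removed. The cases $n=10$, $n=12$, and $n=8$
with $P$ even, turn out not to need Chabauty's method. They come down to
a theorem of Fermat, a congruence modulo $32$, and some elliptic curves of
rank $0$ over $\Q$. For $n=9$, and for $n=8$ with $P$ odd, we bound the rank of
an elliptic curve over a number field by considering signs and residues modulo
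$2$ or $4$. We then compare a hypothetical solution with a known one, using
only the first two terms of the $2$-adic formal logarithm. For $n=11$, one
$2$-adic point and one sign bound the rank of the Jacobian, after which
Chabauty's method amounts to a calculation modulo $9$.

Several ingredients come from earlier work. The initial factorizations, the
curves used for $n=8,9,11$, one of the curves used for $n=12$, and the
substance of Section~\ref{small} are due to Bremner and
Tzanakis~\cite{BT1,BT2,BT8}, although we assume none of their results.
Lemma~\ref{log} is a very special case of the elliptic Chabauty method of Flynn
and Wetherell~\cite{FW} and Bruin~\cite{Br}. The prime $2$ is already used for
$n=9$ in~\cite{BT1}, and the idea of working at $2$ without Mordell--Weil
generators is found in Poonen and Stoll~\cite{PS} and Stoll~\cite{St2}.

Sections~\ref{small} and~\ref{large} prove the two parts of the following theorem.

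\begin{maintheorem}[Bremner--Tzanakis]
{\rm(i)} For each $n=2,\ldots,7$ there are infinitely many admissible pairs
for which $U_n(P,Q)$ is a square.
{\rm(ii)} For $n=8,\ldots,12$ and $(P,Q)$ admissible, the squares $U_n(P,Q)$
are exactly
\[ U_8(1,-4)=21^2,\qquad U_8(4,-17)=620^2,\qquad U_{12}(1,-1)=12^2. \]
\end{maintheorem}

Throughout, $\Box$ is a non-zero square in the field under discussion, and
$\xi\sim\eta$ means $\xi=\eta\Box$. We put $x=-Q/P^2$ and $s=P^2/Q-2$. Thus
$x\ne0$, and $s\ne0,\pm1$ by~(\ref{adm}).

\section{Solution of $U_n(P,Q)=\Box$, $n\le7$}\label{small}

For $n\le5$ we have the identities
\begin{gather*}
U_2(1,k)=1,\qquad U_3(1,1-k^2)=k^2,\qquad U_4(1,-2k^2-2k)=(2k+1)^2,\\
U_5(2k,\,5k^4+6k^2+1)=(5k^4-1)^2,
\end{gather*}
in which the pairs are admissible for all even $k>0$.
Next, $3U_6(1,Q)+1=(3Q-2)^2$. The Pell equation $u^2-3y^2=1$ has infinitely
many solutions, and in each of them one of $\pm u$ has the form $3Q-2$.

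Finally, $U_7=P^6(x^3+6x^2+5x+1)$. On $y^2=x^3+6x^2+5x+1$, twice the point
$(0,1)$ has abscissa $1/4$. So the curve has infinitely many rational points,
by the Nagell--Lutz theorem. Their abscissae have square denominators, and
hence have the form $-Q/P^2$ with $\gcd(P,Q)=1$.

\section{Solution of $U_n(P,Q)=\Box$, $8\le n\le12$}\label{large}

The three values in part (ii) are checked directly, so what remains is this.

\begin{theorem}
If $(P,Q)$ is admissible, $8\le n\le12$ and $U_n(P,Q)=\Box$, then $(n,P,Q)$ is
$(8,1,-4)$, $(8,4,-17)$ or $(12,1,-1)$.
\end{theorem}

\noindent
We use the following standard facts.

\medskip\noindent
{\bf (A)} \emph{Descent by $2$-isogeny}~\cite[X.4]{Si}. Let $K$ be a number
field of class number 1, and let
\[ E(A,B):\ Y^2=X(X^2+AX+B),\qquad A,B\in\cO_K, \]
be an elliptic curve of rank $r$ over $K$. Adding $(0,0)$ changes $X$ into
$B/X$. The classes of $1$, $B$ and the non-zero abscissae of $K$-points form a
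subgroup $S$ of $K^*/K^{*2}$, whose elements are represented by divisors of
$B$. If $S'$ is the corresponding group for $E(-2A,A^2-4B)$, then
$2^{r+2}=|S|\,|S'|$. When $K=\Q$, a squarefree $c$ lies in $S$ only if
\begin{equation}\label{hom}
c\xi^4+A\xi^2\zeta^2+(B/c)\zeta^4=\eta^2
\end{equation}
has a solution in integers with $\gcd(\xi,\zeta)=1$.

\medskip\noindent
{\bf (B)} \emph{$2$-descent}~\cite{Sc,St1}. Let $k$ have characteristic $0$,
let $f\in k[X]$ be monic and separable of degree $2g+1$, let $J$ be the
Jacobian of $Y^2=f(X)$, and put $R=k[T]/(f(T))$. The map $(X,Y)\mapsto X-T$,
$\infty\mapsto1$, extended multiplicatively to divisors avoiding $Y=0$, induces an
injective homomorphism
\[ \delta:J(k)/2J(k)\longrightarrow R^*/R^{*2}, \]
compatible with extension of $k$. Its values have square norm. Over a number
field, with $f$ integral, they have even order at each prime not dividing
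$f'(T)$. At a real place they are positive when $T$ is the least real root of
$f$. Finally, $|J(\Q_2)/2J(\Q_2)|=2^g\,|J(\Q_2)[2]|$.

\medskip\noindent
{\bf (C)} \emph{$p$-adic integration}~\cite{Col,MP}. Let $\omega$ be a
holomorphic differential on a curve over $\Q_p$ with good reduction and
Jacobian $J$. There is a homomorphism $D\mapsto\int_D\omega$ from $J(\Q_p)$ to
$\Q_p$, linear in $\omega$. If $D$ is a sum of differences of points with the
same reduction, it is found by termwise integration in local parameters.

\medskip
We also need three lemmas.

\begin{lemma}\label{log}
Let $E:Y^2=X^3+a_2X^2+a_4X+a_6$ be an elliptic curve with coefficients in the
integers of a number field $K$, and let $\fp$ be a prime above $2$.

{\rm(a)} A point whose abscissa is not $\fp$-integral has infinite order.

{\rm(b)} Suppose that $E(K)$ has rank at most $1$, and that $1/w$, $1/w_0$ are
abscissae of $K$-points, with $w\equiv w_0\equiv0\pmod\fp$. Then there is a
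$\fp$-adic integer $\gamma\equiv a_2\pmod\fp$ such that
\[ \frac{w}{w_0}\,\bigl(1+\gamma(w-w_0)\bigr)\in\Q. \]
\end{lemma}

\begin{proof}
These points lie in the formal group, with parameter $t=-X/Y$
\cite[IV, VII.2]{Si}. Negation is $t\mapsto-t$, so the invariant differential
$(1+a_2t^2+\cdots)\,dt$ contains only even powers of $t$. The logarithm
$\ell=t+a_2t^3/3+\cdots$ therefore has only odd denominators. Hence $\ell$ is
a homomorphism to $K_\fp$ with $|\ell|_\fp=|t|_\fp$, which gives (a).

With $w=1/X$ we have $t^2=w/(1+a_2w+a_4w^2+a_6w^3)$. So $\ell^2=wg(w)$, where
$g(w)=1-a_2w/3+\cdots$ has $\fp$-integral coefficients. In (b) the two points
have a common non-zero multiple, so $wg(w)/(w_0g(w_0))$ is rational. Also
$g(w)/g(w_0)=1+\gamma(w-w_0)$ with $\gamma\equiv-a_2/3\equiv a_2\pmod\fp$.
\end{proof}

\begin{lemma}\label{zero}
For each pair $(A,B)$ below, the last column lists the abscissae of all affine
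rational points of $E(A,B)$.
\[
\begin{array}{c|cl|cl|l}
(A,B)&S\subseteq&\text{\rm excluded}&S'\subseteq&\text{\rm excluded}&X\\ \hline
(-3,1)&\{1\}&&\langle-1,5\rangle&&0\\
(3,1)&\langle-1\rangle&&\langle5\rangle&&0,-1\\
(100,500)&\langle5\rangle&-1\,[16],\ \pm2\,[5^4]&\langle5\rangle&2\,[5^4]&0\\
(-4,3)&\langle3\rangle&&\langle-2\rangle&-1\,[9],\ 2\,[9]&0,1,3\\
(4,3)&\langle-1,3\rangle&&\{1\}&2\,[3]&0,-1,-3\\
(30,-18)&\langle-2\rangle&-1\,[27],\ 3\,[4],\ -3\,[9]&\langle3\rangle&2\,[16]&0\\
(-30,-18)&\langle-2\rangle&-1\,[27],\ 3\,[9],\ -3\,[8]&\langle3\rangle&2\,[3^6]&0\\
(3,9)&\langle3\rangle&&\langle-3\rangle&-1\,[3^4]&0,3
\end{array}
\]
\end{lemma}

\begin{proof}
Apply (A). Negative classes do not occur if the cubic is negative for all
$X<0$. An entry $c\,[m]$ records that equation~(\ref{hom}) for the curve
concerned has no solution modulo $m$ with $\xi,\zeta$ coprime. This excludes
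$c$, and with it $cB$ (for $S'$, $c(A^2-4B)$). The remaining classes are those
shown, so every rank is $0$. By Nagell--Lutz, if $X\ne0$ then $X$ and $B/X$ are
both integers. Trying the divisors of $B$ gives the last column.
\end{proof}

\begin{lemma}\label{cyc}
Let $n=9$ or $11$, let $\theta=\zeta_n+\zeta_n^{-1}$, and put $K=\Q(\theta)$.
Then $K$ has class number $1$. A unit of $K$ is a square if it is totally
positive, or if it is congruent to a square modulo $4$.
\end{lemma}

\begin{proof}
The discriminant is $3^4$ or $11^4$, so the Minkowski bound is $2$ or less than
$5$ respectively. The prime $2$ is inert, as is $3$ when $n=11$. Hence the class
number is $1$. The unit $\theta$ (for $n=9$) or $1-\theta$ (for $n=11$) has
exactly one negative conjugate. So taking signs is a surjection, and hence a
bijection, from the units modulo squares to $\{\pm1\}^{[K:\Q]}$. In particular
the narrow class number is $1$, and $K$ has no quadratic extension unramified at
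all finite primes. The square root of a non-square unit congruent to a square
modulo $4$ would generate such an extension.
\end{proof}

In both fields $\cO_K=\Z[\theta]$, the prime dividing $n$ is totally ramified,
and $\la=2+\theta$ is the square of a unit, namely of a conjugate of $\theta$.

\subsection{$n=8$}

Here $U_8=PV_2V_4$, where $V_2=P^2-2Q$ and $V_4=V_2^2-2Q^2$. No odd prime
divides two of the factors, and
\begin{equation}\label{v4}
2V_4=V_2^2+2P^2V_2-P^4.
\end{equation}
Below, $\si=\pm1$ and $a,b,c$ are pairwise coprime positive integers.

\subsubsection{$P$ even}

Now $V_2\equiv2\pmod4$ and $V_4\equiv2\pmod8$. Hence $P=4\si a^2$,
$V_2=2\si b^2$ and $V_4=2c^2$ with $bc$ odd, and (\ref{v4}) becomes
\[ (b^2+8\si a^4)^2-c^2=128a^8. \]
We factor a difference of two odd squares three times. The integers
$\frac12(b^2+8\si a^4\pm c)$ are coprime, with product $32a^8$. So
$b^2+8\si a^4=\pm(u^8+32v^8)$, where $a=uv$, $u$ is odd and $\gcd(u,v)=1$.
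The sign is $+$, as one sees modulo $4$. Thus
\[ b^2-(u^4-4\si v^4)^2=16v^8. \]
In the same way $u^4-4\si v^4=\pm(r^8-4t^8)$, where $v=rt$ and $r$ is odd.
Again the sign is $+$, and so
\[ (r^4+2\si t^4)^2-u^4=8t^8. \]
Hence $r^4+2\si t^4=\pm(p^8+2q^8)$, where $t=pq$ and $p,q$ are coprime and
positive. The lower sign would make $r^4$ negative. Therefore
\[ r^4-q^8=(p^4-\si q^4)^2. \]
By Fermat's theorem that $X^4-Y^4=Z^2$ has no solution in non-zero
integers~\cite[Ch.~4]{Mo}, we get $\si=1$ and $p=q=1$. Then $r=t=u=v=1$, so
$a=1$, $b=5$ and $(P,Q)=(4,-17)$.

\subsubsection{$P$ odd}

Now $V_2\equiv V_4\pmod4$ and both are odd, so $P=a^2$, $V_2=\si b^2$ and
$V_4=\si c^2$. Choose the sign of $z=\pm b/a^2$ so that $z\equiv1\pmod4$.
Then (\ref{v4}) reads
\begin{equation}\label{quartic}
z^4+2\si z^2-1=2\si\Box.
\end{equation}
The solutions $(\si,z)=(1,1),(1,-3),(-1,1)$ correspond to
$(P,Q)=(1,0),(1,-4),(1,1)$, of which only $(1,-4)$ is admissible. We show that
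there are no others.

\medskip\noindent
\emph{The field.} Let $\phi^4+2\si\phi^2-1=0$ and $K=\Q(\phi)$. The polynomial
has discriminant $-2^{10}$, and $1\pm\phi$ satisfy Eisenstein equations with
constant term $2\si$. So $\cO_K=\Z[\phi]$ and $(2)=\fp^4$, where
$\fp=(1+\phi)=(1-\phi)$. Write $v$ for the order at $\fp$. There are two real
places, the Minkowski bound is less than $4$, and no ideal has norm $3$. Hence
the class number is $1$.

There are eight classes of units modulo squares. Two are totally positive,
because $-1$ and $\phi$ have independent signs. Moreover,
\begin{equation}\label{units}
\text{a unit that is congruent to a square modulo $2$ equals $\pm\Box$.}
\end{equation}
Indeed, with $\pi=\phi-1$, the ring $\cO_K/2=\F_2[\pi]/(\pi^4)$ has eight
units, of which $1$ and $1+\pi^2$ are the squares. The quotient, of order $4$,
is generated by the global units $\phi=1+\pi$ and
$(\phi-1)/(\phi+1)\equiv1+\pi^3$. So just two global classes map trivially to it,
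and these must be $\pm1$.

\medskip\noindent
\emph{The curve.} The left side of (\ref{quartic}) is
$(z-\phi)(z+\phi)(z^2+\phi^{-2})$. Hence $z-\phi$ has even order at every odd
prime, and $(z-\phi)/(1-\phi)\equiv1\pmod2$. By (\ref{units}),
$z-\phi\sim\pm(1-\phi)$. If $\si=1$, the two signs are attained by the
solutions $1$ and $-3$, as is seen at the real place $\phi=0.64\ldots$\,. If
$\si=-1$, then (\ref{quartic}) gives $|z|<\phi$ at the real place
$\phi=1.55\ldots$\,, so the sign is $+$. In every case, then,
$z-\phi\sim z_0-\phi$ for one of the three known solutions $(\si,z_0)$.

Take $d=\pm(1-\phi)$ with $d\sim\si(z-\phi)$, and put
\[ A=-d\phi,\qquad B=\frac{d^2}{\phi^2+\si},\qquad X=\frac{d(z+\phi)}2. \]
Since $(\phi^2+\si)^2=2$, the number $B$ is a unit, and
\[ A^2-4B=-d^2/\phi^2,\qquad X^2+AX+B=\tfrac14d^2(z^2+\phi^{-2}). \]
So (\ref{quartic}) shows that both $z$ and $z_0$ give $K$-points of $E(A,B)$.

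\medskip\noindent
\emph{The rank.} As $A^2-4B<0$ at both real places, $S$ consists of classes of
totally positive units. Thus $|S|\le2$. Now let $X'\neq0$ be an abscissa on
$E(2d\phi,-d^2/\phi^2)$ with $v(X')$ even. Adding $(0,0)$ multiplies its class
by $-1$ and replaces $v(X')$ by $2-v(X')$, so we may assume $v(X')\le0$. With
$\kappa=d/(\phi X')$,
\[ X'\sim1+2d\phi/X'-\kappa^2\equiv(1+\kappa)^2\pmod2, \]
and $X'\sim\pm1$ by (\ref{units}). Hence $|S'|\le4$, and the rank is at most $1$.

\medskip\noindent
\emph{Conclusion.} Apply Lemma~\ref{log}(b) to $w=2/(d(z+\phi))$ and
$w_0=2/(d(z_0+\phi))$, which have order $2$ at $\fp$. With
$\epsilon=w/w_0-1=(z_0-z)/(z+\phi)$, we find that
\[ (1+\epsilon)(1+\gamma w_0\epsilon)-1\in\Q. \]
If $z\ne z_0$, this number has order $v(\epsilon)=v(z_0-z)-1\equiv3\pmod4$.
But the order of a rational number is divisible by $4$. Hence $z=z_0$.

\subsection{$n=9$}

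Here $U_9=MN$, where $M=P^2-Q$ and
\[ N=P^6-6P^4Q+9P^2Q^2-Q^3=3P^6-9P^4M+6P^2M^2+M^3, \]
so that $\gcd(M,N)$ divides $3$. We use the field $K$ of Lemma~\ref{cyc}, in
which $\theta^3=3\theta-1$. Its conjugations are denoted by dashes:
$\theta'=\theta^2-2=1-1/\theta$ and $\theta''=1/(1-\theta)$. Signs are listed
in the order $\theta=1.53\ldots,\ 0.34\ldots,\ -1.87\ldots$\,. We have
\[ N/P^6=h(x)=x^3+(3x+1)^2=(x+1/\la)(x+1/\la')(x+1/\la''). \]
Write $c_0c_1c_2$ for the residue of $c_0+c_1\theta+c_2\theta^2$ modulo $4$.
As $\xi$ runs through $\cO_K/2$ we obtain
\begin{equation}\label{table}
\begin{array}{r|cccccccc}
\xi^2&000&100&001&033&121&131&210&332\\
\theta\xi^2&000&010&330&113&302&303&021&213
\end{array}
\end{equation}

\subsubsection{$M$ prime to $3$}

Now $y^2=\pm h(x)$ for some $y\in\Q$. We show that $x=0$ at every affine rational
point of these two curves. The descent map (B) is $\pm(x+1/\la)$. Its values
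have square norm, so they have even order also at the prime above $3$, and are
classes of units. The only possible non-trivial signs are $(-,-,+)$ on the first
curve and $(+,-,-)$ on the second. So a non-trivial value means
$x+1/\la\sim-\theta$ or $x+1/\la\sim1-\theta$. Write $x=m/k^2$ in lowest terms
and conjugate the second relation. The two relations become
\[ -(k^2+2m)-m\theta\sim\theta,\qquad k^2+m\theta^2\sim\theta. \]
By (\ref{table}), either forces $k^2\equiv2$ or $3\pmod4$, which is absurd. So both
curves have rank $0$. Over $\Q_5$ they are isomorphic, with three points modulo
$5$. Their torsion over $\Q_5$ thus consists of the origin and the two
inflections with $x=0$, as required.

\subsubsection{$M$ divisible by $3$}

Now $N\equiv3\pmod9$, so $N=3\Box$ and $M=3\Box$. Since $N$ is odd,
$N\equiv3\pmod4$, which forces $Q\equiv1\pmod4$. Put
\[ d=4-\la\quad(P\text{ even}),\qquad d=1-\la\quad(P\text{ odd}). \]
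In both cases $d$ generates the prime $\mathfrak q$ above $3$. The number
$L=P^2-\la Q$ has norm $N$, and its conjugates are coprime outside
$\mathfrak q$. So $L/d$ is a unit times a square. As $L\equiv d\pmod4$,
Lemma~\ref{cyc} gives $L\sim d$, whence $ML'L''\sim d$. It follows that
$X=(x+1)/d=M/(dP^2)$ is the abscissa of a $K$-point of
\[ E:\ Y^2=X(X+e_1)(X+e_2),\qquad
e_1=\frac{1-\la'}{d\la'},\quad e_2=\frac{1-\la''}{d\la''}. \]
Here $e_1,e_2$ are units, and $e_1-e_2$ generates $\mathfrak q$ because
$\la'-\la''$ has norm $\pm9$.

\medskip\noindent
\emph{The rank.} Let $r$ be the rank of $E(K)$. The image of
$\delta=(X,X+e_1,X+e_2)$ has order $2^{r+2}$. By (B), the triples of units
$(u_0,u_1,u_2)$ form a subgroup $H$ of it, of index at most $2$.

At a point mapping into $H$, the numbers $X+e_1$ and $X+e_2$ have even order at
$\mathfrak q$, so they cannot both be divisible by $\mathfrak q$. Their ratio
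is therefore $1$ modulo $\mathfrak q$. Hence $u_0\sim u_1u_2$ is $1$ modulo
$\mathfrak q$, and has norm $+1$. At the third real place $e_1,e_2<0$, so
$u_0>0$ there. This leaves two choices for $u_0$. At each of the other two
places $e_1e_2<0$, so at least one of $u_1,u_2$ is positive. Hence the only
possible non-trivial element of $H$ with $u_0\sim1$ is $(1,\theta,\theta)$.
We conclude that $r\le1$, and that $r=0$ unless $(1,\theta,\theta)\in H$.

\medskip\noindent
\emph{$P$ even.} Put $\tau=P^2/M\equiv0\pmod4$, so that $1/X=d\tau$. The pair
$(2,1)$ gives a point of the same curve, with $\tau_0=4/3$. By
Lemma~\ref{log}(b) with $\fp=(2)$, the number $\gamma d(\tau-\tau_0)$ is
rational. But
\[ \gamma d\equiv(e_1+e_2)d=7-1/\la\pmod2, \]
and this residue does not lie in $\F_2$. Hence $\tau=\tau_0$, that is,
$P^2=4Q$, contrary to (\ref{adm}).

\medskip\noindent
\emph{$P$ odd.} Now $4$ divides $M$. Adding $(0,0)$ to our point and using
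Lemma~\ref{log}(a), we see that $r>0$. So $(1,\theta,\theta)\in H$. As
$\theta e_1=\theta^2-2$ and $\theta e_2=1-2\theta-\theta^2$, there is
$\xi\in K$ with
\[ \theta\xi^2+(\theta^2-2)=\Box,\qquad
\theta\xi^2+(1-2\theta-\theta^2)=\Box. \]
Since $\theta$ is not a square modulo $4$, $\xi$ is integral at $2$. By
(\ref{table}), the first equation requires $\theta\xi^2\equiv330$ or $303$. The
left side of the second is then $013$ or $022$, and neither is a square. So
there are no solutions with $n=9$.

\subsection{$n=10$}

Here $U_{10}=PFG$, where $F=P^4-3P^2Q+Q^2$ and $G=P^4-5P^2Q+5Q^2$. The factors
are coprime in pairs, except that $5$ may divide $P$ and $G$. We have
\[ FG=Q^4(s^4-3s^2+1),\quad 4F=(2Q-3P^2)^2-5P^4,\quad 4G=5(2Q-P^2)^2-P^4. \]
If $5\nmid P$, then $FG=\pm\Box$, so $\pm s^2$ is an abscissa on $E(\mp3,1)$.
Lemma~\ref{zero} gives $s\in\{0,\pm1\}$, which is excluded.

So $5\mid P$, and $P=\pm5\Box$, $F=\pm\Box$, $G=\pm5\Box$. If $P$ is even, then
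$4\mid P$ and $(F,G)\equiv(1,5)\pmod8$. If $P$ is odd, the congruences
$F\equiv\pm1$, $G\equiv\pm5\pmod8$ hold only for $Q\equiv2\pmod 8$, and then
$(F,G)\equiv(-1,-5)$. This leaves two cases.

\medskip\noindent
Case (1): $P=5p^2$ is odd, $F=-y^2$, $G=-5z^2$. The Gaussian integers
\[ \alpha=2Q-3P^2+2yi,\qquad \beta=2Q-P^2+2zi \]
have norms $5^5p^8$ and $5^3p^8$, and neither is divisible by a rational prime.
Now $(1+2i)^5=41-38i$ and $(1+2i)^3=-11-2i$. So for suitable signs of $y,z$,
\[ \alpha=\pm(41-38i)\eta_1^8,\qquad\beta=\pm(11+2i)\eta_2^8, \]
where $\eta_1,\eta_2$ have norm $|p|$. The units $\pm i$ are excluded because the real
parts are odd. If $\eta_j^2=e+fi$, then $4\mid f$ and
$\eta_j^8=p^4-8e^2f^2+4ef(e^2-f^2)i$. Taking real parts gives
\[ 50p^4=2P^2=\operatorname{Re}(\beta-\alpha)\equiv(\pm11\pm41)p^4\pmod{32}. \]
This is false for all four choices of sign.

\medskip\noindent
Case (2): $P=2h>0$ with $10\mid h$, $F=y^2$, $G=5z^2$. Then
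\[ (Q-6h^2)^2-y^2=20h^4,\qquad (Q-2h^2)^2-z^2=4h^4/5. \]
Each left side is four times a product of two coprime integers, so
\[ Q-6h^2=\si(a^4+5b^4),\qquad Q-2h^2=\si(c^4+d^4/5),\qquad ab=cd=h. \]
The sign $\si$ is the same in both equations, since both brackets are $1$ modulo $4$.
Put $t=a/d=c/b$ and $u=a/c=d/b$. Subtracting and dividing by $h^2$ gives
\[ \Bigl(t^2-\frac1{5t^2}\Bigr)u^4+4\si u^2+\Bigl(\frac5{t^2}-t^2\Bigr)=0. \]
The discriminant of this quadratic in $u^2$ must be a square. With $w=t-1/t$,
this says
\[ t^4+t^{-4}-\tfrac65=w^4+4w^2+\tfrac45=\Box. \]
Thus $w\ne0$, and $25w^2$ is an abscissa on $E(100,500)$, contradicting
Lemma~\ref{zero}.

\subsection{$n=11$}

If $U_{11}=\Box$, then $x$ is the abscissa of a rational point on
\[ C:\ y^2=f(x)=x^5+15x^4+35x^3+28x^2+9x+1. \]
We show that $C(\Q)=\{\infty,(0,\pm1)\}$. In the field $K$ of Lemma~\ref{cyc},
$f(x)$ is the norm of $x+1/\la$. Let $J$ be the Jacobian of $C$. The identities
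\begin{align}
f(x)-(1+2x-x^2)^2&=x(x^2+3x+1)(x^2+11x+5),\label{id1}\\
64f(x)-(31x^2+36x+8)^2&=x^3(64x^2-x+8)\label{id2}
\end{align}
provide a conjugate pair of points of $C$ above the roots of each of the three
quadratic factors.

\medskip\noindent
\emph{The rank.} By (B), $\delta(J(\Q))$ consists of classes of units, the order
at the prime above $11$ being even because the norm is a square. By
Lemma~\ref{cyc}, distinct classes of units remain distinct in the completion
$K_2$ at $2$. Since $f$ is irreducible over $\Q_2$, we have $J(\Q_2)[2]=0$, and
so $\delta(J(\Q_2))$ has order $4$. We exhibit generators.

The pair of points above $x^2+3x+1=0$ gives the unit
$\la^2-3\la+1=\theta^2+\theta-1$. As $f(1)=89$ is a square in $\Q_2$, a point
with $x=1$ gives $1+\la=\theta+3$. This has the same class in $K_2$ as the unit
$\theta-1$. Indeed their ratio is $1$ modulo $4$ and has norm
$89\equiv1\pmod8$, so it is a square in the unramified extension $K_2$.

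Now $\theta^2+\theta-1$ is negative at $\theta=-0.28\ldots$ and positive at
$\theta=-1.91\ldots$\,, where $\theta-1$ is negative. So the two units are
independent and generate $\delta(J(\Q_2))$. Hence $\delta(J(\Q))$ lies in
the group they generate in $K^*/K^{*2}$. But its elements are positive at
$\theta=-1.91\ldots$\,, which corresponds to the least root of $f$. So it has order at
most $2$, and $J(\Q)$ has rank at most $1$.

\medskip\noindent
\emph{The points.} The curve has good reduction at $3$, and
$C(\F_3)=\{\infty,(0,\pm1)\}$ because $f(\pm1)\equiv-1\pmod3$. Both $x^2+11x+5$
and $64x^2-x+8$ reduce to the irreducible polynomial $x^2-x-1$ modulo $3$. Let
$\xi$ and $\xi_1$ be respective roots, congruent modulo $3$, in the unramified
quadratic extension of $\Q_3$. Then $64\xi^2-\xi+8\equiv3(1-\xi)\pmod9$, so
\[ \xi_1-\xi\equiv\frac{3(\xi-1)}{2\xi-1}\equiv3\xi\pmod9. \]
By (\ref{id1}), $Z=(\xi,\,1+2\xi-\xi^2)$ lies on $C$, and its ordinate is
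congruent to $\xi$ modulo $3$. By (\ref{id2}), there is a point $Z_1\equiv Z$
defined over $\Q(\xi_1)$ with abscissa $\xi_1$. With bars denoting conjugates, the
divisor $D=Z_1+\bar Z_1-Z-\bar Z$ is defined over $\Q$. Termwise integration gives
\[ \int_D\frac{x^j\,dx}{y}\equiv\operatorname{Tr}\frac{\xi^j(\xi_1-\xi)}{\xi}
\equiv3\operatorname{Tr}\xi^j\equiv
\begin{cases}6&(j=0)\\3&(j=1)\end{cases}\pmod9, \]
since $(\xi_1-\xi)^k/k\equiv0\pmod9$ for $k\ge2$. Hence $D$ has infinite order,
and $\int_D\omega=0$ for a differential $\omega=(x+c)\,dx/y$ with
$c\equiv1\pmod3$. As the rank is at most $1$, the integral of $\omega$ vanishes
on all of $J(\Q)$.

Modulo $3$, $\omega$ vanishes only where $x=-1$, and so at no point of
$C(\F_3)$. Any rational point is congruent to one of the three known points.
The integral between the two is then
\[ a_0t+a_1t^2/2+a_2t^3/3+\cdots,\qquad a_i\in\Z_3,\quad 3\nmid a_0, \]
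where $t\in3\Z_3$ is the value of a local parameter centred at the known point.
This vanishes only for $t=0$. So there are no further rational points, and no
solutions with $n=11$.

\subsection{$n=12$}

Put $M_k=P^2-kQ$ and $\Phi=M_2^2-3Q^2$, so that $U_{12}=PM_1M_2M_3\Phi$. No
prime greater than $3$ divides two of these factors. Each factor is therefore a
square times a divisor of $6$, of either sign.

\medskip\noindent
Case (1): $3\nmid PM_2$. The product $M_1M_3\Phi=Q^4(s^2-1)(s^2-3)$ is
congruent to $3Q^4$ both modulo $P$ and modulo $M_2$. So it is prime to $PM_2$,
and equals $\pm\Box$. Then $\pm s^2$ is an abscissa on $E(\mp4,3)$, and
Lemma~\ref{zero} gives $s\in\{0,\pm1\}$, which is excluded.

\medskip\noindent
Case (2): $3\mid P$. Then $3$ exactly divides $M_3\Phi$. If $PQ$ is even, this
product is odd. If $PQ$ is odd, then $M_2=\pm\Box$ forces $Q\equiv1\pmod4$, so
$M_3\equiv\Phi\equiv2\pmod4$. In both cases $M_3\Phi=\pm3\Box$. With
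$W=M_3/P^2$ we have $9\Phi/P^4=W^2+10W-2$. Hence $\pm3W$ is a non-zero abscissa
on $E(\pm30,-18)$, contradicting Lemma~\ref{zero}.

\medskip\noindent
Case (3): $3\mid M_2$. Then $M_1\equiv2$ and $M_3\equiv1\pmod3$, while
$\Phi\equiv6\pmod9$. If $PQ$ were even, we would have $M_1=-\Box$ and
$M_3=\Box$, which is impossible as $M_3=3M_1-2P^2$. So $PQ$ is odd. Then
$\Phi\equiv2$ and $M_2\equiv3\pmod4$, whence $\Phi=6\Box$ and $M_2=3d^2$, with
$d>0$ odd. Next, $2M_1=P^2+M_2>0$, so $M_1=2b^2$. Finally $PM_3=\Box$ and
$M_3\equiv1\pmod3$ give $P=\Box$ and $M_3=c^2$. This is the system of
Ribenboim and McDaniel. Eliminating $Q$ gives
\[ 3d^2+P^2=4b^2,\qquad(3d-P)(3d+P)=2c^2. \]
The factors $3d\pm P$ are positive, with greatest common divisor $2$, and
$3d-P\equiv2\pmod3$. Hence $3d-P=2\Box$. Since $P$ is a square,
\[ X=\frac{3(3d-P)}{2P}=3\Box,\qquad X^2+3X+9=\frac{27b^2}{P^2}=3\Box. \]
So $X$ is a non-zero abscissa on $E(3,9)$, and Lemma~\ref{zero} gives $X=3$,
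that is, $d=P$. As $P$ is prime to $M_2$, we get $P=d=1$ and $Q=-1$.
This completes the proof. \qed

\end{document}
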